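\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\gap}{\operatorname{gap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Spectrum of Kinetic Diffusion Operators]
{Almost Explicit Spectral Calculations for Kinetic Diffusion Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kramers--Fokker--Planck operator
$$
K=-v\partial_x+V'(x)\partial_v+\gamma(-\partial_v^2+v\partial_v),\qquad (x,v)\in\R^2,
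$$
is neither elliptic nor self-adjoint. For every smooth $V$ with $\int e^{-V}=1$ and every friction $\gamma>0$, we give an explicit formula, up to an absolute multiplicative constant, for its $L^2$ relaxation time. This yields a necessary and sufficient integral test for exponential convergence to equilibrium. We give formulas of the same kind for the spectral gap and the bottom of the essential spectrum, both truncated at $\gamma/2$, and we compare each eigenvalue below these two thresholds, $\gamma/2$ and the essential spectrum, with an eigenvalue of an explicit quadratic form. We also determine all smooth potentials on the line for which $K$ has a compact resolvent. No bounds on the derivatives of $V$ are assumed. As applications, we show that the relaxation time is stable under bounded perturbations of $V$, and we calculate the effective diffusivity in an arbitrary periodic potential up to an absolute constant.
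\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

The purpose of this paper is to calculate, up to an absolute multiplicative constant, the time it takes the one-dimensional Langevin diffusion
$$
dx_t=v_t\,dt,\qquad dv_t=-V'(x_t)\,dt-\gamma v_t\,dt+\sqrt{2\gamma}\,dW_t
$$
to relax to equilibrium, and to decide when its generator has a compact resolvent. The potential $V\in C^\infty(\R)$ and the friction $\gamma>0$ are arbitrary.

For the large friction limit of this process, such questions have complete answers. The limit is governed by the self-adjoint operator
$$
\Delta_V=-\frac{d^2}{dx^2}+V'\frac d{dx}\quad\text{on }L^2(\nu),\qquad \nu(dx)=e^{-V(x)}dx.
$$
Pinsky \cite{P} determined the bottom of the spectrum and of the essential spectrum of operators of this type up to the factor 4, and characterized those with a compact resolvent. His formulas involve products such as $(\int_0^xe^V)(\int_x^\infty e^{-V})$, which also govern Muckenhoupt's weighted Hardy inequality \cite{M}. We prove counterparts of these three results at finite friction, where the generator is degenerate and not symmetric.

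Let $\mu$ be the product of $\nu$ and the standard Gaussian measure in $v$. Let
$$
X=v\partial_x-V'(x)\partial_v,\qquad N=-\partial_v^2+v\partial_v,\qquad K=-X+\gamma N.
$$
We realize $K$ on $L^2(\mu)$ as the closure of its restriction to $C_0^\infty(\R^2)$. This closure is m-accretive, and its domain $D(K)$ consists of all $f\in L^2(\mu)$ with $Kf\in L^2(\mu)$ in the sense of distributions \cite[Proposition 5.5]{HN}. The essential spectrum $\ess(K)$ is the set of $z$ for which $K-z$ is not Fredholm. We write $a\lesssim b$ if $a\le Cb$ with an \emph{absolute} constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The values $0$ and $\infty$ are allowed.

Until Theorem \ref{Th3} we assume that $\nu$ is a probability measure, with median $m$. Let $L_0^2$ denote the functions of mean zero. The relaxation time and the spectral gap are
$$
T=\inf\{t>0:\|e^{-tK}\|_{L^2_0(\mu)\to L^2_0(\mu)}\le e^{-1}\},\qquad
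\gap(K)=\inf\Re\sigma(K|_{L_0^2(\mu)}).
$$

A \emph{well at level $E$} is a connected component $w$ of $\{V<E\}$. Since $\nu$ is finite, every well is a bounded interval. Its \emph{action} is
$$
I(w)=\int_w\sqrt{2(E-V(y))}\,dy.
$$
If $V'(x)\ne0$, then $x$ is an endpoint of exactly one well $w_x$ at level $V(x)$. This is the interval swept out by a frictionless particle released from rest at $x$. Let $S_x=w_x$ if $\nu(w_x)\le\frac12$, and $S_x=\R\setminus\overline{w_x}$ otherwise. Define two densities,
\begin{equation}\label{rs}
r_\gamma(x)=\Big(\gamma+\min\big(1,\gamma I(w_x)\big)|V'(x)|\Big)e^{V(x)},\qquad
s(x)=\frac{|V'(x)|e^{V(x)}}{I(w_x)}.
\end{equation}
At critical points of $V$, the terms containing $|V'|$ are taken to be zero. Such points are omitted from integrals and suprema that involve $w_x$ or $S_x$.

\begin{theorem}\label{Th1}
Let $V\in C^\infty(\R)$ satisfy $\int e^{-V}dx=1$, and let $\gamma>0$. Define
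$$
M_\gamma(x)=\begin{cases}
\big(\int_m^xr_\gamma(y)dy\big)\big(\int_x^\infty e^{-V(y)}dy\big),&x\ge m,\\[3pt]
\big(\int_x^mr_\gamma(y)dy\big)\big(\int_{-\infty}^xe^{-V(y)}dy\big),&x<m,
\end{cases}
$$
$$
F(x)=\frac1{\nu(S_x)}\int_{\{y:\,S_y\subset S_x\}}\nu(S_y)^2s(y)\,dy,
$$
and
\begin{align*}
\Omega(V,\gamma)&=\sup_xM_\gamma(x)+\frac1\gamma\Big(1+\sup_xF(x)\Big),\\
\hat\Omega(V,\gamma)&=\limsup_{|x|\to\infty}M_\gamma(x)+\frac1\gamma\Big(1+\limsup_{\nu(S_x)\to0}F(x)\Big).
\end{align*}
Then
\begin{equation}\label{main}
T\asymp\Omega(V,\gamma),
\end{equation}
and
\begin{equation}\label{mainspec}
\min\Big(\frac\gamma2,\gap(K)\Big)\asymp\frac1{\Omega(V,\gamma)},\qquad
\min\Big(\frac\gamma2,\inf\Re\ess(K)\Big)\asymp\frac1{\hat\Omega(V,\gamma)}.
\end{equation}
In particular, the norm of $e^{-tK}$ on $L^2_0(\mu)$ decays exponentially if and only if $M_1$ and $F$ are bounded.
\end{theorem}

\begin{remark}
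The formula has a probabilistic interpretation. Kramers \cite{K} identified three mechanisms which limit the passage over a single high barrier: diffusion in space, the equilibrium flux across the top, and diffusion of the energy. The term $\gamma e^V$ in $r_\gamma$ corresponds to the first, and by itself gives $\gamma$ times the product in \cite{M,P}. The term $|V'|e^V$ corresponds to the second. It is reduced by $\min(1,\gamma I)$, which has the order of the depopulation factor of Mel'nikov and Meshkov \cite{MM}. The density $s$ corresponds to the third. It is proportional to the scale density of the diffusion on the tree of wells which arises as $\gamma\to0$ \cite{FW}, and $F$ is the testing function for Hardy inequalities on trees \cite{ARS}. Theorem \ref{Th1} says that these mechanisms determine the relaxation time for every potential, whatever the number, size and shape of its wells.
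\end{remark}

\begin{remark}
Since $M_\gamma$ is nondecreasing in $\gamma$ and $M_\gamma/\gamma$ is nonincreasing, the finiteness of $\Omega$ does not depend on $\gamma$. If it is finite, let $\gamma_*$ be the solution of $\gamma\sup M_\gamma=1+\sup F$. Then $T\asymp(1+\sup F)/\gamma$ for $\gamma\le\gamma_*$, and $T\asymp\sup M_\gamma$ for $\gamma\ge\gamma_*$. Thus the explicit friction $\gamma_*$ minimizes $T$ up to an absolute factor.
\end{remark}

\begin{remark}
The hypocoercivity estimates of \cite{HeN,V,DMS,AAMN,BFLS,CLW} bound $T$ from above in terms of the spectral gap of $\Delta_V$. They require additional hypotheses on derivatives, such as $|V''|\le C(1+|V'|)$ or $V''\ge-C$. Lower bounds on $T$ by means of test functions are given in \cite{EL}. For a fixed Morse potential and a fixed friction, sharp low temperature asymptotics are proved in \cite{HHS,LRS}. All of these works apply in every dimension, whereas our formulas are one-dimensional. However, we know of no explicit necessary and sufficient condition for $T<\infty$ in the literature, even on the line. Section 2 shows that a spectral gap for $\Delta_V$ is not sufficient.
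\end{remark}

We now turn to the higher eigenvalues. We will show that the spectrum of $K$ in $\{\Re z<\frac\gamma2\}$ is real. Let $\lambda_\infty=\min(\frac\gamma2,\inf\Re\ess(K))$. Let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $K$ in $[0,\lambda_\infty)$, repeated according to the dimensions of the eigenspaces. If there are only finitely many, the remaining terms are set equal to $\lambda_\infty$. Thus $\lambda_0=0$ and $\lambda_1=\min(\frac\gamma2,\gap(K))$. For real $h\in L_0^2(\nu)$, define
\begin{equation}\label{R}
\cR(h)=\int_\R\Big(\int_x^\infty h\,d\nu\Big)^2r_\gamma(x)\,dx
+\frac1\gamma\int_\R\Big(\int_{S_x}h\,d\nu\Big)^2s(x)\,dx .
\end{equation}
Let
\begin{equation}\label{rho}
\rho_n=\inf_{\operatorname{codim}\mathcal Y<n}\ \sup_{0\ne h\in\mathcal Y}\frac{\cR(h)}{\|h\|^2},\qquad \rho_\infty=\lim_{n\to\infty}\rho_n,
\end{equation}
where $\mathcal Y$ runs over closed subspaces of $L_0^2(\nu)$.

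\begin{theorem}\label{Th2}
Under the assumptions of Theorem \ref{Th1}, the spectrum of $K$ in $\{\Re z<\frac\gamma2\}$ is real, and
$$
\frac1{\lambda_n}\asymp\frac1\gamma+\rho_n,\qquad 1\le n\le\infty.
$$
The constants do not depend on $V$, $\gamma$ or $n$.
\end{theorem}

\begin{remark}
The level $\frac\gamma2$ is where non-real spectrum can begin. If $V''=\omega^2$ is constant, then $\frac\gamma2\pm(\frac{\gamma^2}4-\omega^2)^{1/2}$ are eigenvalues. Note that \eqref{main} involves no truncation.
\end{remark}

Because of the truncation, \eqref{mainspec} does not decide whether the resolvent is compact. The next theorem does, and it does not require $\nu$ to be finite. Let $|\cdot|$ denote Lebesgue measure, and let
$$
\kappa(l)=\sup_w\frac1{|w|}\int_w(E-V(y))\,dy,
$$
where $w$ runs over the bounded wells disjoint from $[-l,l]$, and $E$ is the level of $w$. If there are no such wells, then $\kappa(l)=0$. Thus $\kappa$ measures the \emph{mean depth} of the distant wells.

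\begin{theorem}\label{Th3}
Let $V\in C^\infty(\R)$ and $\gamma>0$. The following are equivalent.

\noindent i. $K$ has a compact resolvent.

\noindent ii. $\lim_{l\to\infty}\kappa(l)=0$, and $\Delta_V$ has a compact resolvent.

\noindent iii. $\lim_{l\to\infty}\kappa(l)=0$, and
\begin{equation}\label{thin}
\lim_{|x|\to\infty}\ \sup_{E\in\R}\big|\{y\in[x,x+1]:E\le V(y)\le E+1\}\big|=0.
\end{equation}
\end{theorem}

\begin{remark}
The operator $\Delta_V$ is unitarily equivalent to the Witten Laplacian. Helffer and Nier \cite{HN} showed that it has a compact resolvent whenever $K$ does, and conjectured the converse. Sufficient conditions for (i), in terms of derivatives of $V$, can be found in \cite{HeN,HN,L,BS}. Theorem \ref{Th3} identifies the exact additional condition under which the converse holds on the line. Section 2 shows that this condition is not automatic.
\end{remark}

Section 2 contains examples. In section 3 we prove Theorems \ref{Th1} and \ref{Th2}, assuming a key proposition whose proof occupies section 4. Theorem \ref{Th3} is proved in section 5. In section 6 we apply the method to bounded perturbations and to periodic potentials.

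\section{Examples}

\noindent\emph{The Relaxation Time.} We first check the formula on the classical double well. Let $V=\beta(x^2-1)^2+\log Z$, where $\beta\ge1$ and $Z\asymp\beta^{-1/2}$ is the normalizing constant. If $0<t=\beta(x^2-1)^2<\beta$, then $I(w_x)\asymp t\beta^{-1/2}$ and $\nu(S_x)\asymp\min(1,\sqrt t)$. Laplace's method gives
$$
\sup M_\gamma\asymp e^\beta\Big(\frac\gamma\beta+\min(\beta^{-1/2},\gamma)\Big),\qquad \sup F\asymp\frac{e^\beta}\beta .
$$
Hence
$$
T\asymp e^\beta\Big(\frac\gamma\beta+\frac1{\sqrt\beta}+\frac1{\gamma\beta}\Big),
$$
and the three terms are the three regimes of \cite{K}.

\medskip
\noindent\emph{The Essential Spectrum.} Thin barriers may be invisible to $\Delta_V$ and yet destroy the spectral gap of $K$. Let $\chi\in C_0^\infty((-1,1))$ satisfy $0\le\chi\le1=\chi(0)$. Let $h_n=\frac12\log n$ and
$$
V(x)=c+x^2+\sum_{n\ge2}h_n\chi(n^2(x-n)),
$$
where $c$ normalizes $\nu$. For large $x$, one has $\int_0^xe^V\asymp x^{-1}e^{x^2}$ and $\int_x^\infty e^{-V}\asymp x^{-1}e^{-x^2}$, and similarly at $-\infty$. By \cite[Theorem 2]{P}, $\Delta_V$ has a compact resolvent, and hence a spectral gap.

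Now let $n$ be large and $h_n-1<t<h_n$. The well $w$ at level $c+n^2+t$ just to the right of $n$ contains $(n+n^{-2},n+\frac1{4n})$ and is contained in $(n,n+\frac{h_n}{2n})$. Thus $\nu(w)\asymp n^{-1}e^{-n^2}$ and $I(w)\lesssim n^{-1}h_n^{3/2}$. These wells increase with $t$. If $x_n$ is the right endpoint of the one with $t=h_n-\frac12$, then integrating over $t$ gives $F(x_n)\gtrsim e^{h_n}h_n^{-3/2}\to\infty$. By Theorem \ref{Th1}, $0\in\ess(K)$ and $T=\infty$ for every $\gamma$.

\medskip
\noindent\emph{Compactness of the Resolvent.} Let $V=x^2+U$, with $U$ smooth and bounded. Then $\Delta_V$ has a compact resolvent. A well disjoint from $[-l,l]$ has depth at most $2\sup_{|x|\ge l}|U|$. So if $U\to0$ at infinity, then $K$ has a compact resolvent, no matter how the derivatives of $U$ behave.

On the other hand, let $U=\sin x^3$ and $x_n=(2\pi n)^{1/3}$. Then $V(x_n+\frac t{3x_n^2})-x_n^2\to\sin t$, locally in $C^1$. So there are wells near $x_n$ whose mean depths tend to $\frac2\pi$, and the resolvent of $K$ is not compact.

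\section{Proofs of Theorems \ref{Th1} and \ref{Th2}}

The words even and odd always refer to the variable $v$. Let $Jf(x,v)=f(x,-v)$, so that $K^*=JKJ$. Let $\Pi$ denote integration in $v$ against the Gaussian measure. We often use the Gaussian Poincar\'e inequality $\|f-\Pi f\|\le\|\partial_vf\|$; in particular, $N\ge1$ on odd functions. If $f=p+q$, with $p$ even and $q$ odd, then the even and odd parts of $Kf$ are
\begin{equation}\label{parts}
(Kf)_e=\gamma Np-Xq,\qquad (Kf)_o=\gamma Nq-Xp,
\end{equation}
and
\begin{equation}\label{energy}
\Re\langle Kf,f\rangle=\gamma\|\partial_vf\|^2=\gamma\|\partial_vp\|^2+\gamma\|\partial_vq\|^2,\qquad f\in D(K).
\end{equation}
For odd $k$, let $\|k\|_{-1}^2=\langle N^{-1}k,k\rangle$. For even $p\in C_0^\infty(\R^2)$, define
$$
\cQ(p)=\gamma\|\partial_vp\|^2+\gamma^{-1}\|Xp\|_{-1}^2 .
$$
This form is closable, because $\partial_v$ and $X$ are continuous on distributions. Let $\cD$ be the domain of its closure, and let $L$ be the associated self-adjoint operator on the even functions. Let $\ell_0\le\ell_1\le\cdots$ be the min-max values of $L$, and let $\ell_\infty=\lim\ell_n=\inf\ess(L)$. Since $\|Nq\|_{-1}=\|\partial_vq\|$, \eqref{parts} gives
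\begin{equation}\label{Qbound}
\cQ(p)\le2\gamma\|\partial_vf\|^2+2\gamma^{-1}\|Kf\|^2 .
\end{equation}
By density, $p\in\cD$ and \eqref{Qbound} holds for every $f\in D(K)$. In particular, $1\in\cD$. The kernel of $L$ consists of the constants, since $\partial_vp=Xp=0$ forces $p$ to be constant.

We first reduce the study of $K$ to that of $L$. The ideas in this step have known antecedents. The norm defined by $\cQ$ is that of \cite{AAMN}, Schur complements are applied to $K$ in \cite{BFLS}, the symmetry $J$ is used to obtain real eigenvalues in \cite{HHS}, and the min-max argument is modeled on the one for overdamped systems \cite{D}.

\begin{proposition}\label{reduction}
The spectrum of $K$ in $\{\Re z<\frac\gamma2\}$ is real, and
\begin{equation}\label{lamell}
\min(\tfrac\gamma2,\ell_n)\le\lambda_n\le\min(\tfrac\gamma2,2\ell_n),\qquad 0\le n\le\infty.
\end{equation}
Furthermore, $T\asymp1/\lambda_1$.
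\end{proposition}

\noindent\textbf{Proof.} Let $f=p+q\in D(K)$ with $\|f\|=1$, and let $\epsilon=\|(K-z)f\|$. The number $\langle Kf,Jf\rangle$ is real, and $\langle f,Jf\rangle=1-2\|q\|^2$. Together with \eqref{energy}, this gives
\begin{equation}\label{PT}
\gamma\|q\|^2\le\gamma\|\partial_vf\|^2\le\Re z+\epsilon,\qquad |\Im z|\,(1-2\|q\|^2)\le\epsilon .
\end{equation}
If $\Re z<\frac\gamma2$ and $\Im z\ne0$, it follows that $K-z$ is bounded from below. So is its adjoint $J(K-\bar z)J$. Hence $z\notin\sigma(K)$.

For real $\lambda<\gamma$, let $G_\lambda=(\gamma N-\lambda)^{-1}$, acting on odd functions, and let
$$
\cQ_\lambda(p)=\gamma\|\partial_vp\|^2+\langle G_\lambda Xp,Xp\rangle,\qquad p\in\cD.
$$
Then $\cQ_0=\cQ$. Since $N\ge1$ on odd functions,
\begin{equation}\label{mono}
\cQ_\lambda\text{ is nondecreasing in }\lambda,\quad\text{and}\quad(\gamma-\lambda)\cQ_\lambda\text{ is nonincreasing in }\lambda .
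\end{equation}
Thus $\cQ_\lambda$ is closed on $\cD$. Denote its operator by $L_\lambda$ and its min-max values by $\ell_n(\lambda)$, $0\le n\le\infty$.

Let $k\in L^2(\mu)$. We claim that $f=p+q$ belongs to $D(K)$ and solves $(K-\lambda)f=k$ if and only if $p\in\cD$, $q=G_\lambda(Xp+k_o)$, and
\begin{equation}\label{schur}
\cQ_\lambda(p,\phi)-\lambda\langle p,\phi\rangle=\langle k_e,\phi\rangle-\langle G_\lambda k_o,X\phi\rangle,\qquad\phi\in\cD.
\end{equation}
Indeed, by \eqref{parts}, the formula for $q$ is the odd part of the equation, and \eqref{schur} for test functions $\phi$ is the even part. For the converse, recall that a distributional solution in $L^2(\mu)$ belongs to $D(K)$.

Consequently, the kernels of $K-\lambda$ and $L_\lambda-\lambda$ have the same dimension, and the range of $L_\lambda-\lambda$ consists of the even functions in the range of $K-\lambda$. So if $K-\lambda$ is Fredholm, or invertible, then so is $L_\lambda-\lambda$. Conversely, if $L_\lambda-\lambda$ has one of these two properties, then so does its extension to a map $\cD\to\cD^*$. The right hand side of \eqref{schur} is a bounded map from $k\in L^2(\mu)$ to $\cD^*$, so $K-\lambda$ has the same property.

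By \eqref{mono}, the function $(\gamma-\lambda)(\ell_n(\lambda)-\lambda)$ is continuous and strictly decreasing on $[0,\frac\gamma2]$, unless it is identically infinite. It is nonnegative at $0$. Let $t_n$ be its zero in this interval, and let $t_n=\frac\gamma2$ if there is none. The $t_n$ are nondecreasing in $n$. If $0\le\lambda<t_\infty$, then $\lambda<\ell_\infty(\lambda)$. Hence $K-\lambda$ is Fredholm, its kernel has dimension $\#\{n:t_n=\lambda\}$, and it is invertible if this number is zero. If $t_\infty<\frac\gamma2$, then $t_\infty=\inf\ess(L_{t_\infty})$, so $t_\infty\in\ess(K)$. We conclude that $t_n=\lambda_n$ for $0\le n\le\infty$. Now $\lambda_n\le\ell_n(\lambda_n)$, with equality if $\lambda_n<\frac\gamma2$, and $\ell_n\le\ell_n(\lambda_n)\le2\ell_n$ by \eqref{mono}. This proves \eqref{lamell}.

We turn to $T$. A theorem of Wei \cite[Theorem 1.3]{W}, valid for any m-accretive operator on a Hilbert space, gives $\|e^{-tK}\|\le e^{\pi/2-t\Psi}$ on $L_0^2(\mu)$, where
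$$
\Psi=\inf\{\|(K-i\omega)f\|:\ \omega\in\R,\ f\in D(K)\cap L_0^2(\mu),\ \|f\|=1\}.
$$
Suppose that $\epsilon=\|(K-i\omega)f\|\le\frac\gamma4$ for such $f$ and $\omega$. By \eqref{PT}, $\|q\|^2\le\frac14$ and $|\omega|\le2\epsilon$, so $\|Kf\|\le3\epsilon$. Since $p$ has mean zero, \eqref{Qbound} gives
$$
\tfrac34\ell_1\le\cQ(p)\le2\epsilon+18\gamma^{-1}\epsilon^2\le7\epsilon .
$$
Thus $\Psi\gtrsim\min(\gamma,\ell_1)$, and $T\lesssim1/\lambda_1$.

Conversely, if $T<\infty$, then the semigroup property gives $\gap(K)\ge1/T$, and $\|K^{-1}\|\le2T$ on $L_0^2(\mu)$. Let $H=V(x)+\frac12v^2$. Since $XH=0$, one computes that $\|Ke^{iH}\|=\sqrt5\gamma$. Also, $|\int e^{iH}d\mu|\le|\Pi e^{iv^2/2}|=2^{-1/4}$. Applying the bound on $K^{-1}$ to $e^{iH}-\int e^{iH}d\mu$ gives $T\gtrsim1/\gamma$. Hence $T\gtrsim1/\lambda_1$.
\hfill$\square$

\medskip
From now on all functions are real. For even $g\in L_0^2(\mu)$, define the dual form
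$$
\cQ^*(g)=\sup\{\langle g,p\rangle^2:\ p\in C_0^\infty(\R^2)\text{ even},\ \cQ(p)\le1\}\in[0,\infty].
$$
The following proposition is the heart of the paper. It is proved in the next section.

\begin{proposition}\label{key}
For every $h\in L_0^2(\nu)$,
$$
\cQ^*(h)+\gamma^{-1}\|h\|^2\asymp\cR(h)+\gamma^{-1}\|h\|^2 .
$$
\end{proposition}

\noindent\textbf{Proof of Theorem \ref{Th2}.} The square root of $\cQ^*$ is subadditive, and the Gaussian Poincar\'e inequality gives $\cQ^*(g-\Pi g)\le\gamma^{-1}\|g\|^2$. By Proposition \ref{key}, therefore,
$$
\cQ^*(g)+\gamma^{-1}\|g\|^2\asymp\cR(\Pi g)+\gamma^{-1}\|g\|^2
$$
for all even $g\in L_0^2(\mu)$. Apply the operation $\inf\sup$ of \eqref{rho} to both sides. Since $\cQ^*$ is the form of $L^{-1}$, the spectral theorem shows that the left hand side yields $\ell_n^{-1}+\gamma^{-1}$. The right hand side yields $\rho_n+\gamma^{-1}$. Thus $\ell_n^{-1}+\gamma^{-1}\asymp\rho_n+\gamma^{-1}$ for finite $n$, and by passing to the limit also for $n=\infty$. Now use Proposition \ref{reduction}.
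\hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{Th1}.} By Proposition \ref{reduction} and Theorem \ref{Th2}, we must show that $\gamma^{-1}+\rho_1\asymp\Omega$ and $\gamma^{-1}+\rho_\infty\asymp\hat\Omega$.

Muckenhoupt's inequality \cite{M} gives, for $l\ge m$,
\begin{equation}\label{hardy}
\int_l^\infty\Big(\int_x^\infty h\,d\nu\Big)^2r_\gamma(x)\,dx\le4\sup_{x>l}M_\gamma(x)\int_l^\infty h^2d\nu .
\end{equation}
Since $\int_x^\infty h\,d\nu=-\int_{-\infty}^xh\,d\nu$, the analogous bound holds to the left of $m$.

For $0<\delta\le\frac12$, let $F_\delta=\sup\{F(x):\nu(S_x)\le\delta\}$. We claim that
\begin{equation}\label{carleson}
\int_{\{x:\,\nu(S_x)\le\delta\}}\Big(\int_{S_x}h\,d\nu\Big)^2s(x)\,dx\le4F_\delta\|h\|^2 .
\end{equation}
This is a form of the Carleson embedding theorem, and we recall the argument. Two wells are either nested or disjoint, and two wells of measure greater than $\frac12$ are nested. It follows that any two of the open sets $S_x$ are nested or disjoint. Consider only the sets with $\nu(S_x)\le\delta$, and let $h^*(y)$ be the supremum of the $\nu$-averages of $|h|$ over those which contain $y$.

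Fix $t>0$, and let $\mathcal S_t$ be the family of sets whose average exceeds $t$. The members of $\mathcal S_t$ which contain a given rational point form a chain, on which $\nu$ is strictly increasing. So there is a sequence in $\mathcal S_t$ such that every member of $\mathcal S_t$ is contained in one of its terms. The maximal sets among the first $k$ terms are disjoint. Summing over them and letting $k\to\infty$, we obtain
$$
\int_{\{x:\,S_x\in\mathcal S_t\}}\nu(S_x)^2s(x)\,dx\le F_\delta\,\nu(h^*>t),\qquad
t\,\nu(h^*>t)\le\int_{\{h^*>t\}}|h|\,d\nu .
$$
As in Doob's inequality, the second bound implies $\|h^*\|\le2\|h\|$. Integrating the first against $2t\,dt$ gives \eqref{carleson}. Taking $l=m$ and $\delta=\frac12$, we conclude that $\rho_1\le4\Omega$.

For a set $S$ with $0<\nu(S)\le\frac12$, let $h_S$ be the function $1_S-\nu(S)$, divided by its norm. If $S=(x,\infty)$ and $m<y<x$, then $\int_y^\infty h_S\,d\nu\ge\frac12\nu(S)^{1/2}$. If $S_y\subset S_x$, then $\int_{S_y}h_{S_x}d\nu\ge\nu(S_y)(2\nu(S_x))^{-1/2}$. Hence
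\begin{equation}\label{test}
\cR(h_{(x,\infty)})\ge\tfrac14M_\gamma(x)\quad(x>m),\qquad \cR(h_{S_x})\ge\tfrac1{2\gamma}F(x),
\end{equation}
and similarly to the left of $m$. Thus $\gamma^{-1}+\rho_1\asymp\Omega$.

We now treat $\rho_\infty$. First we show that
\begin{equation}\label{finite}
\int_{\{x:\,\nu(S_x)>\delta\}}s(x)\,dx<\infty .
\end{equation}
By the change of variables $E=V(x)$ (see \eqref{area} below), the integral equals $2\int e^E\sum_wI(w)^{-1}dE$. The sum is over the wells at level $E$ with $\delta<\nu(w)<1-\delta$. Choose $l$ with $\nu(|x|>l)<\frac\delta2$. Each such well has an endpoint in $[-l,l]$, so $E\le\max_{[-l,l]}V$. Also, the length of $w'=w\cap[-l,l]$ is at least some $c=c(V,\delta)>0$. By the Cauchy--Schwarz inequality,
$$
I(w)^{-1}\le c^{-2}\int_{w'}(2(E-V(y)))^{-1/2}dy .
$$
Summing over $w$ and integrating first in $E$ gives \eqref{finite}.

It follows that the part of \eqref{R} coming from $|x|\le l$ in the first integral, and from $\nu(S_x)>\delta$ in the second, is a trace class form. Such a form does not affect $\rho_\infty$. Applying \eqref{hardy} and \eqref{carleson} to the rest, and letting $l\to\infty$ and $\delta\to0$, we obtain $\rho_\infty\le4\hat\Omega$.

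For the reverse inequality, suppose first that $\cR$ is bounded. Then $\rho_\infty$ is its essential norm. The functions $h_S$ tend weakly to zero as $\nu(S)\to0$, so \eqref{test} gives $\gamma^{-1}+\rho_\infty\gtrsim\hat\Omega$. If $\cR$ is not bounded, then $\ell_1=0$ by the proof of Theorem \ref{Th2}. Since the kernel of $L$ is one-dimensional, $\ell_\infty=0$. Hence $\rho_\infty=\infty$, and the inequality is trivial.
\hfill$\square$

\section{Proof of Proposition \ref{key}}

The difficulty is that the norm $\|Xp\|_{-1}$ is not local in $v$. We will see that an averaging over higher energies converts it into the $L^2$ norm of a derivative along the Hamiltonian orbits. After this, the problem can be solved one orbit at a time.

\medskip
\noindent\emph{An Averaging Operator.} We work on the half-plane $v\ge0$, with functions which are smooth up to $v=0$ and which, together with their derivatives, grow at most polynomially in $v$. Let $c_0=\sqrt{2/\pi}$ and
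$$
|u|_v^2=c_0\int_0^\infty u^2e^{-v^2/2}dv,\qquad\|u\|^2=\int|u(x,\cdot)|_v^2\,\nu(dx).
$$
For the restriction of an even or an odd function, $\|u\|$ is its norm in $L^2(\mu)$. Define operators acting in the variable $v$ by
$$
Bu(v)=e^{v^2/2}\int_v^\infty u(t)e^{-t^2/2}dt,\qquad Au=B(vu).
$$
Then $B$ is the inverse of $v-\partial_v$. Therefore
\begin{equation}\label{alg}
BN=\partial_v,\qquad A=1+B\partial_v,\qquad\partial_vA=v(A-1).
\end{equation}
Let $Y=v^{-1}X$. By \eqref{alg}, $YAu=A\partial_xu-V'B\partial_vu$; that is,
\begin{equation}\label{comm}
YA=BX=AY .
\end{equation}
In the coordinates $(x,E)$, where $E=V(x)+\frac12v^2$, these operators are simply $Y=\partial_x$ and $Au(x,E)=\int_0^\infty u(x,E+t)e^{-t}dt$.

An integration by parts gives $|vu-\partial_vu|_v^2=|u|_v^2+|\partial_vu|_v^2$. Applying this both to $u$ and to $Bu$, we obtain
\begin{equation}\label{bounds}
\begin{gathered}
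|vu|_v\le|u|_v+2|\partial_vu|_v,\\
|Bu|_v\le|u|_v,\qquad|\partial_vBu|_v\le|u|_v,\qquad|vBu|_v\le2|u|_v .
\end{gathered}
\end{equation}
If $u(0)=0$, then the Poincar\'e inequality for the odd extension gives $|u|_v\le|\partial_vu|_v$, and so $|vu|_v\le3|\partial_vu|_v$. The adjoint of $A$ is $k\mapsto v\int_0^vk$. Hence
\begin{equation}\label{Abound}
|Au|_v\le3|u|_v .
\end{equation}

\medskip
\noindent\emph{Decomposition into Orbits.} Let
$$
\cN(u)=\gamma\|vu\|^2+\gamma^{-1}\|Yu\|^2 .
$$
Above a well $w$ at level $E$ lies the arc $\{(x,\sqrt{2(E-V(x))}):x\in w\}$. We parametrize it by $\sigma$, where $d\sigma=\gamma v\,dx$. Its length is then $\gamma I(w)$, and the derivative of $u$ along it is $u_\sigma=Yu/(\gamma v)$. Since $dx\,dv=v^{-1}dx\,dE$,
\begin{equation}\label{slice}
\cN(u)=c_0\int_\R e^{-E}\sum_w\Big(\int(u^2+u_\sigma^2)\,d\sigma\Big)dE .
\end{equation}
Here the sum is over the wells at level $E$, the inner integral is over the arc above $w$, and the term $u^2$ corresponds to $\gamma\|vu\|^2$.

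By Sard's theorem, almost every $E$ is a regular value of $V$. For such $E$, each point of $\{V=E\}$ is an endpoint of exactly one well at level $E$. The area formula thus takes the form
\begin{equation}\label{area}
\int_\R\psi\,|V'|\,dx=\int_\R\sum_{w=(a,b)}\big(\psi(a)+\psi(b)\big)\,dE,
\end{equation}
and $V'(a)<0<V'(b)$ in the sum.

Let $t_w=\tanh(\frac12\gamma I(w))$. For a continuous function $\Phi$ on $\R$, define
$$
\cW(\Phi)=\frac12\int_\R e^E\sum_{w=(a,b)}\Big(t_w\big(\Phi(a)+\Phi(b)\big)^2+t_w^{-1}\big(\Phi(b)-\Phi(a)\big)^2\Big)dE,
$$
$$
\cR_0(\Phi)=\gamma\int_\R\Phi^2e^Vdx+\cW(\Phi).
$$
We need three properties of these forms.

First, consider functions on $[0,\theta]$ with boundary values $\alpha$ and $\beta$, and let $t=\tanh\frac\theta2$. The minimum of $\int_0^\theta(u^2+u_\sigma^2)d\sigma$ is attained when $u_{\sigma\sigma}=u$, and equals $\frac12(t(\alpha+\beta)^2+t^{-1}(\beta-\alpha)^2)$. Applying this to each arc in \eqref{slice} gives
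\begin{equation}\label{trace}
c_0\,\cW\big(e^{-V}u(\cdot,0)\big)\le\cN(u).
\end{equation}

Second, let $\Theta$ be continuous and compactly supported. By \eqref{area},
$$
\int_\R\Phi\Theta V'e^Vdx=\int_\R e^E\sum_{w=(a,b)}\big(\Phi(b)\Theta(b)-\Phi(a)\Theta(a)\big)dE .
$$
Twice the summand equals
$$
(\Phi(a)+\Phi(b))(\Theta(b)-\Theta(a))+(\Phi(b)-\Phi(a))(\Theta(a)+\Theta(b)).
$$
So if $\cW(\Phi)<\infty$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{pair}
\Big(\int_\R\Phi\Theta V'e^Vdx\Big)^2\le\cW(\Phi)\cW(\Theta).
\end{equation}
This self-duality is the reason that the same form appears in the upper and in the lower bound.

Third, $t\asymp\min(1,\theta)$, $t^{-1}\ge\theta^{-1}$, and $0\le t^{-1}-t=2/\sinh\theta\le2/\theta$. Therefore
$$
t(\alpha+\beta)^2+t^{-1}(\beta-\alpha)^2\asymp\min(1,\theta)(\alpha^2+\beta^2)+\theta^{-1}(\beta-\alpha)^2 .
$$
For $h\in L_0^2(\nu)$, let $\Phi_h(x)=\int_x^\infty h\,d\nu$. If $w_x=(a,b)$, then $|\Phi_h(b)-\Phi_h(a)|=|\int_{S_x}h\,d\nu|$. Using \eqref{area} and \eqref{rs}, we conclude that
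\begin{equation}\label{RR}
\cR_0(\Phi_h)\asymp\cR(h).
\end{equation}

\medskip
\noindent\emph{The Two Estimates.}

\begin{lemma}\label{upper}
Let $p\in C_0^\infty(\R^2)$ be even, and let $\bar p(x)=(A^2p)(x,0)$. Then $\|\bar p-\Pi p\|\lesssim\|\partial_vp\|$. If $\Phi$ is continuous and $\cR_0(\Phi)<\infty$, then
$$
\Big(\int\Phi\,\bar p\,'\,dx\Big)^2\lesssim\cR_0(\Phi)\,\cQ(p).
$$
\end{lemma}

\noindent\textbf{Proof.} We have $\bar p(x)=\int_0^\infty p(x,v)\frac12v^3e^{-v^2/2}dv$, and the weight has integral one. Thus $|\bar p-\Pi p|\lesssim|p-\Pi p|_v\le|\partial_vp|_v$, which is the first claim.

Let $k=BXp$. The odd function $\psi$ given by $\int_0^vk$ for $v\ge0$ solves $N\psi=Xp$. Hence
\begin{equation}\label{Qlocal}
\|Xp\|_{-1}=\|k\|,\qquad\cQ(p)=\gamma\|\partial_vp\|^2+\gamma^{-1}\|k\|^2 .
\end{equation}
Let $u=(A-1)Ap=B\partial_vAp$. By \eqref{comm}, $YAp=k$ and $YA^2p=Ak$. So $Yu=(A-1)k$, and $\|Yu\|\le4\|k\|$ by \eqref{Abound}. By \eqref{alg} and \eqref{bounds}, $\|vu\|\le2\|\partial_vAp\|\le4\|\partial_vp\|$. Thus $\cN(u)\le16\cQ(p)$.

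In the coordinates $(x,v)$, one has $\partial_x=Y+V'v^{-1}\partial_v$. Therefore $\partial_xA^2p=Ak+V'u$, and at $v=0$,
$$
\bar p\,'(x)=(Ak)(x,0)+V'(x)u(x,0).
$$
Since $|(Ak)(x,0)|\lesssim|k(x,\cdot)|_v$,
$$
\Big(\int\Phi\,(Ak)(\cdot,0)\,dx\Big)^2\lesssim\Big(\gamma\int\Phi^2e^Vdx\Big)\gamma^{-1}\|k\|^2 .
$$
By \eqref{pair} with $\Theta=e^{-V}u(\cdot,0)$, and by \eqref{trace},
$$
\Big(\int\Phi\,V'u(\cdot,0)\,dx\Big)^2\lesssim\cW(\Phi)\,\cN(u).
$$
These two bounds give the second claim.
\hfill$\square$

\begin{lemma}\label{lower}
Let $f\in C_0^\infty(\R^2)$, and let $j_f=e^{-V}\Pi(vf)$ be its flux. Then $j_f'=-e^{-V}\Pi Kf$, and
$$
\cR_0(j_f)\lesssim\gamma\|\partial_vf\|^2+\gamma^{-1}\|Kf\|^2 .
$$
\end{lemma}

\noindent\textbf{Proof.} We have $\Pi(vf)=\Pi\partial_vf$ and $\Pi N=0$. Hence $j_f'=e^{-V}\Pi Xf=-e^{-V}\Pi Kf$, and $\int j_f^2e^Vdx\le\|\partial_vf\|^2$.

Write $f=p+q$ and let $u=Aq$. Then $j_f=c_0e^{-V}u(\cdot,0)$. By \eqref{comm}, \eqref{parts} and \eqref{alg},
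\begin{equation}\label{YAq}
YAq=BXq=\gamma\partial_vp-B(Kf)_e .
\end{equation}
So $\|Yu\|\le\gamma\|\partial_vp\|+\|Kf\|$. Since $q(x,0)=0$, we also have $\|vu\|\le2\|vq\|\le6\|\partial_vq\|$. Thus $\cN(u)\lesssim\gamma\|\partial_vf\|^2+\gamma^{-1}\|Kf\|^2$, and \eqref{trace} completes the proof.
\hfill$\square$

\medskip
\noindent\emph{Conclusion of the Proof.} Let $h\in L_0^2(\nu)$. If $p$ is an even test function, then
$$
\langle h,p\rangle=\int h\,(\Pi p-\bar p)\,d\nu+\int\Phi_h\,\bar p\,'\,dx .
$$
Lemma \ref{upper} and \eqref{RR} give $\cQ^*(h)\lesssim\gamma^{-1}\|h\|^2+\cR(h)$.

For the other direction, assume that $\cQ^*(h)<\infty$. For $0<\epsilon\le\gamma$, let $f_\epsilon=(K+\epsilon)^{-1}h$, with even part $p_\epsilon$. By \eqref{mono} and \eqref{schur}, $\cQ(p_\epsilon)\le2\cQ_{-\epsilon}(p_\epsilon)\le2\langle h,p_\epsilon\rangle$. Since $\langle h,p_\epsilon\rangle^2\le\cQ^*(h)\cQ(p_\epsilon)$, it follows from \eqref{energy} that
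$$
\gamma\|\partial_vf_\epsilon\|^2+\epsilon\|f_\epsilon\|^2=\langle h,p_\epsilon\rangle\le2\cQ^*(h).
$$
In particular, $Kf_\epsilon=h-\epsilon f_\epsilon\to h$ as $\epsilon\to0$. Since $C_0^\infty(\R^2)$ is a core, there exist $f_n\in C_0^\infty(\R^2)$ with $Kf_n\to h$ and $\limsup\gamma\|\partial_vf_n\|^2\le2\cQ^*(h)$. By Lemma \ref{lower}, $j_{f_n}(x)=\int_x^\infty\Pi Kf_n\,d\nu$, which converges to $\Phi_h(x)$ for every $x$. By \eqref{RR}, Fatou's lemma and Lemma \ref{lower},
$$
\cR(h)\asymp\cR_0(\Phi_h)\le\liminf_{n\to\infty}\cR_0(j_{f_n})\lesssim\cQ^*(h)+\gamma^{-1}\|h\|^2 .
$$
\hfill$\square$

\section{Proof of Theorem \ref{Th3}}

In this section $\nu$ may be infinite, wells may be unbounded, and constants may depend on $\gamma$. Formulas \eqref{parts}, \eqref{energy}, \eqref{alg}--\eqref{slice} and \eqref{YAq} remain valid.

\medskip
\noindent\emph{(i) implies (ii).} If $g\in C_0^\infty(\R)$, then $g\in D(K)$ and $\|Kg\|=\|g'\|$. So the form domain of $\Delta_V$ embeds compactly in $L^2(\nu)$. (This is the implication proved in \cite{HN}.)

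Fix $\delta\in(0,1)$ and a smooth function $\phi$ which equals $0$ on $(-\infty,\frac\delta4]$ and $1$ on $[\frac\delta2,\infty)$. For a bounded well $w$ at level $E$, let
$$
d(x)=E-V(x),\qquad f=\phi\big(d(x)-\tfrac12v^2\big)1_w(x),\qquad Z=\int_{w\cap\{d\ge\delta\}}e^{d(x)}dx .
$$
Then $f\in C_0^\infty(\R^2)$ and $Xf=0$. Since $f=1$ when $x\in w$, $d\ge\delta$ and $v^2\le\delta$, we have $\|f\|^2\ge c_\delta e^{-E}Z$. The function $Nf$ is bounded by $C_\delta(1+d)$ and vanishes unless $0\le d-\frac12v^2\le\frac\delta2$. For fixed $x$, this set of $v$ has measure at most $2$. Hence
$$
\|Kf\|^2\le C_\delta e^{-E}\int_w(1+d)^2dx\le C'_\delta e^{-E}(|w|+Z).
$$
Since the resolvent is compact, for each $\epsilon>0$ there is an $l$ such that $\|f\|\le\epsilon\|Kf\|$ for all test functions supported in $\{|x|>l\}$. Therefore $Z/|w|\to0$, uniformly as $w$ moves to infinity. The mean depth of $w$ is at most $\delta+Z/|w|$. Since $\delta$ is arbitrary, $\kappa(l)\to0$.

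\medskip
\noindent\emph{(ii) implies (iii).} Let $\Sigma$ be the set appearing in \eqref{thin}, and let
$$
g(y)=\min\big(|\Sigma\cap(-\infty,y)|,\ |\Sigma\cap(y,\infty)|\big).
$$
Then $g$ is Lipschitz, is supported in $[x,x+1]$, and satisfies $|g'|=1_\Sigma$ almost everywhere. So $\int(g')^2d\nu\le e^{-E}|\Sigma|$, while $\int g^2d\nu\ge\frac1{12}e^{-E-1}|\Sigma|^3$. If $\Delta_V$ has a compact resolvent, then the Rayleigh quotients of functions supported in $[x,x+1]$ tend uniformly to infinity with $|x|$. This gives \eqref{thin}.

\medskip
\noindent\emph{(iii) implies (i).} For $\eta\in(0,1)$, let $\Gamma=\Gamma_{l,\eta}=\{|x|>l,\ \eta\le v\le\eta^{-1}\}$. We claim that for fixed $\eta$,
\begin{equation}\label{far}
\|vu1_\Gamma\|^2\le o(1)\,\cN(u)\quad\text{as }l\to\infty,\text{ uniformly in }u.
\end{equation}
Cut each arc of $\sigma$-length at least $1$ into pieces of length between $1$ and $2$, and regard each shorter arc as a single piece. On a piece $P$, of length $\sigma(P)\le2$,
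$$
\sup_Pu^2\le\frac3{\sigma(P)}\int_P(u^2+u_\sigma^2)\,d\sigma .
$$
By \eqref{slice}, it thus suffices to show that $\sigma(P\cap\Gamma)/\sigma(P)\to0$, uniformly over all pieces.

Let $P$ be a piece at level $E$ which meets $\Gamma$, and let $P'$ be its projection on the $x$-axis. Fix $R>1+2/\gamma$. If $l$ is large, then $|P'|\le R$. Indeed, otherwise $P'$ contains an interval of length $R$ in $\{|x|>l-R\}$. By \eqref{thin}, $V<E-1$, and hence $v\ge1$, on all of this interval except for a set of measure at most $1$. This gives $\sigma(P)\ge\gamma(R-1)>2$, a contradiction.

If $\sigma(P)\ge1$, we use
$$
\sigma(P\cap\Gamma)\le\gamma\eta^{-1}\big|\{y\in P':E-\tfrac12\eta^{-2}\le V(y)\le E\}\big|,
$$
which tends to zero uniformly by \eqref{thin}. If $\sigma(P)<1$, then $P'$ is an entire well, which is bounded and lies in $\{|x|>l-R\}$. Let $d=E-V$, $\delta=\frac14\eta^2$ and $w'=P'\cap\{d>\delta\}$. The set $w'$ is a disjoint union of wells at level $E-\delta$, so $\int_{w'}(d-\delta)\,dx\le\kappa(l-R)|w'|$. On $P\cap\Gamma$ we have $d\ge2\delta$, and so $v=2d/v\le4(d-\delta)/\eta$. Hence
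$$
\sigma(P\cap\Gamma)\le4\gamma\eta^{-1}\kappa(l-R)|w'|,\qquad\sigma(P)\ge\gamma\sqrt{2\delta}\,|w'| .
$$
Since $\kappa(l-R)\to0$, this proves \eqref{far}.

Next, for each $\epsilon>0$ there is an $\eta\in(0,1)$ such that all functions $g$ of $v\ge0$ satisfy
\begin{equation}\label{ehrling}
|g|_v^2\le\epsilon|\partial_vg|_v^2+\eta^{-1}\big|v1_{[\eta,\eta^{-1}]}Ag\big|_v^2 .
\end{equation}
Otherwise there are $g_n$ with $|g_n|_v=1$ which violate \eqref{ehrling} for $\eta=\frac1n$. The norms $|\partial_vg_n|_v$ and $|vg_n|_v$ are bounded, so a subsequence converges to some $g$ with $|g|_v=1$. By \eqref{Abound}, $Ag=0$. This is impossible, since $A$ is injective.

Now let $f=p+q\in C_0^\infty(\R^2)$ satisfy $\|f\|+\|Kf\|\le1$. By \eqref{energy} and \eqref{bounds}, $\|\partial_vf\|+\|vf\|\le C$. From \eqref{YAq}, the corresponding identity $YAp=\gamma\partial_vq-B(Kf)_o$, and \eqref{bounds}, we get $\cN(Ap)+\cN(Aq)\le C$. Apply \eqref{ehrling} to $p(x,\cdot)$ and $q(x,\cdot)$, integrate over $|x|>l$, and use \eqref{far}. This gives
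$$
\int_{\{|x|>l\}}f^2d\mu\le C\epsilon+o(1)\quad\text{as }l\to\infty,
$$
uniformly in $f$. Together with the bound on $\|vf\|$, this shows that these functions are uniformly small in $L^2(\mu)$ outside large compact sets. On a compact set they are bounded in a Sobolev space of positive order, by H\"ormander's subelliptic estimate \cite{H}, which applies because $\partial_v$ and $[\partial_v,X]=\partial_x$ span $\R^2$. By Rellich's theorem they form a precompact subset of $L^2(\mu)$. Since $C_0^\infty(\R^2)$ is a core, the resolvent of $K$ is compact.
\hfill$\square$

\section{Application to Bounded Perturbations and Periodic Potentials}

A bounded change in $V$ alters the eigenvalues of $\Delta_V$ by a bounded factor, as one sees at once from the Rayleigh quotient; compare \cite{HS}. For $K$ this is not evident, since such a change can alter $V'$, and with it the Hamiltonian orbits, completely. It is nevertheless true.

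\begin{theorem}\label{Th4}
Let $V$ and $\tilde V$ satisfy the assumptions of Theorem \ref{Th1}, and let $|V-\tilde V|\le\Lambda$. There is a constant $C_\Lambda$, depending only on $\Lambda$, such that for all $\gamma>0$ and $1\le n\le\infty$,
$$
C_\Lambda^{-1}\lambda_n\le\tilde\lambda_n\le C_\Lambda\lambda_n,\qquad C_\Lambda^{-1}T\le\tilde T\le C_\Lambda T .
$$
\end{theorem}

\noindent\textbf{Proof.} In this proof, constants depend only on $\Lambda$. Let $c=\tilde V-V+\Lambda+1$, so that $1\le c\le2\Lambda+1$, and define
$$
(Uu)(x,v)=u\big(x,\sqrt{v^2+2c(x)}\big).
$$
In the coordinates $(x,E)$ belonging to the two potentials, $U$ is the translation of $E$ by $\Lambda+1$. Hence $\tilde YU=UY$ and $AU=UA$. The substitution $t=\sqrt{v^2+2c}$ gives
$$
|\partial_vUu|_v\le C|\partial_vu|_v,\qquad|UAu|_v\le C|u|_v .
$$
For the second inequality, one uses \eqref{Abound} on $v\ge1$, and the pointwise bound $|Au(t)|\le C|u|_v$ on $v\le1$.

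If $p$ is an even test function, then so is $\tilde p=UAp$. With $k=BXp$, \eqref{comm} gives $B\tilde X\tilde p=\tilde YA\tilde p=UAk$. By \eqref{Qlocal}, $\tilde\cQ(\tilde p)\le C_1\cQ(p)$. Since $UA1=1$, we also have $|\tilde p-\Pi p|_v\le C|p-\Pi p|_v\le C|\partial_vp|_v$. Hence
$$
\|p\|^2\le C_2\big(\|\tilde p\|^2_{L^2(\tilde\mu)}+\gamma^{-1}\cQ(p)\big).
$$
If $\ell_n<\gamma/(2C_2)$, then the min-max principle gives $\tilde\ell_n\le2C_1C_2\ell_n$. In all cases, therefore, $\min(\gamma,\tilde\ell_n)\le C\ell_n$. The theorem follows from Proposition \ref{reduction} and the symmetry between $V$ and $\tilde V$.
\hfill$\square$

\medskip
Finally, let $V$ be smooth with period $1$, normalized by $\int_0^1e^{-V}dx=1$. Consider $K$ on the cylinder $(\R/\mathbb Z)\times\R$. There the test functions again form a core, and $K$ is invertible on $L_0^2(\mu)$; see \cite{HP,BFLS}. The position $x_t$, viewed on the line, satisfies a central limit theorem with variance $2D_\gamma t$, where
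$$
D_\gamma=\langle\phi,v\rangle=\gamma\|\partial_v\phi\|^2,\qquad K\phi=v,
$$
is the effective diffusivity. Hairer and Pavliotis \cite{HP} showed that $\gamma D_\gamma$ lies between its limits as $\gamma\to0$ and as $\gamma\to\infty$, the second limit being $(\int_0^1e^V)^{-1}$. The ratio of these limits is not bounded over all potentials. Note that $w_x$ is a bounded interval whenever $V'(x)\ne0$, so $r_\gamma$ is still defined by \eqref{rs}.

\begin{theorem}\label{Th5}
For every such $V$ and every $\gamma>0$,
$$
\frac1{D_\gamma}\asymp\int_0^1\Big(\gamma+\min\big(1,\gamma I(w_x)\big)|V'(x)|\Big)e^{V(x)}dx .
$$
\end{theorem}

\noindent\textbf{Proof.} Take all $x$-integrals over one period, and in the definition of $\cW$ sum over the wells on the circle at levels $E<\max V$. Then \eqref{area}, \eqref{trace} and \eqref{pair} hold for periodic functions, and $\cR_0(1)\asymp\int_0^1r_\gamma\,dx$.

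Let $\phi_n$ be test functions on the cylinder which converge to $\phi$ in the graph norm. Let $f_n=x+\phi_n=p_n+q_n$. Since $Kx=-v$, we have $Kf_n\to0$, and $\gamma\|\partial_vf_n\|^2\to D_\gamma$. The functions $q_n$, $\partial_vp_n$, $Xp_n$ and $(A-1)Ap_n$ are periodic. So the proofs of \eqref{Qbound} and of Lemmas \ref{upper} and \ref{lower} apply to $f_n$ without change.

Since $\bar p_n-x$ is periodic, $\int_0^1\bar p_n'\,dx=1$. Lemma \ref{upper} with $\Phi=1$, together with \eqref{Qbound}, gives $1\lesssim\cR_0(1)D_\gamma$. On the other hand, $\int_0^1j_{f_n}dx=\langle\phi_n,v\rangle\to D_\gamma$, and $j_{f_n}'\to0$ in $L^1$. So $j_{f_n}\to D_\gamma$ uniformly. Lemma \ref{lower} and Fatou's lemma give $D_\gamma^2\,\cR_0(1)\lesssim D_\gamma$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AAMN} Albritton, D., Armstrong, S., Mourrat, J.-C. and Novack, M., Variational methods for the kinetic Fokker--Planck equation, \emph{Anal. PDE} \textbf{17} (2024), 1953--2010.

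\bibitem{ARS} Arcozzi, N., Rochberg, R. and Sawyer, E., Carleson measures for analytic Besov spaces, \emph{Rev. Mat. Iberoamericana} \textbf{18} (2002), 443--510.

\bibitem{BS} Ben Said, M., Global subelliptic estimates for Kramers--Fokker--Planck operators with some class of polynomials, arXiv:1812.06645.

\bibitem{BFLS} Bernard, \'E., Fathi, M., Levitt, A. and Stoltz, G., Hypocoercivity with Schur complements, \emph{Ann. H. Lebesgue} \textbf{5} (2022), 523--557.

\bibitem{CLW} Cao, Y., Lu, J. and Wang, L., On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics, \emph{Arch. Ration. Mech. Anal.} \textbf{247} (2023); arXiv:1908.04746.

\bibitem{DMS} Dolbeault, J., Mouhot, C. and Schmeiser, C., Hypocoercivity for linear kinetic equations conserving mass, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 3807--3828.

\bibitem{D} Duffin, R. J., A minimax theory for overdamped networks, \emph{J. Rational Mech. Anal.} \textbf{4} (1955), 221--233.

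\bibitem{EL} Eberle, A. and L\"orler, F., Relaxation times of non-reversible Markov processes, arXiv:2607.10801.

\bibitem{FW} Freidlin, M. and Weber, M., Random perturbations of nonlinear oscillators, \emph{Ann. Probab.} \textbf{26} (1998), 925--967.

\bibitem{HP} Hairer, M. and Pavliotis, G. A., From ballistic to diffusive behavior in periodic potentials, \emph{J. Stat. Phys.} \textbf{131} (2008), 175--202.

\bibitem{HN} Helffer, B. and Nier, F., \emph{Hypoelliptic Estimates and Spectral Theory for Fokker--Planck Operators and Witten Laplacians}, Lecture Notes in Mathematics \textbf{1862}, Springer, (2005).

\bibitem{HHS} H\'erau, F., Hitrik, M. and Sj\"ostrand, J., Tunnel effect and symmetries for Kramers--Fokker--Planck type operators, \emph{J. Inst. Math. Jussieu} \textbf{10} (2011), 567--634.

\bibitem{HeN} H\'erau, F. and Nier, F., Isotropic hypoellipticity and trend to equilibrium for the Fokker--Planck equation with a high-degree potential, \emph{Arch. Ration. Mech. Anal.} \textbf{171} (2004), 151--218.

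\bibitem{HS} Holley, R. and Stroock, D., Logarithmic Sobolev inequalities and stochastic Ising models, \emph{J. Stat. Phys.} \textbf{46} (1987), 1159--1194.

\bibitem{H} H\"ormander, L., Hypoelliptic second order differential equations, \emph{Acta Math.} \textbf{119} (1967), 147--171.

\bibitem{K} Kramers, H. A., Brownian motion in a field of force and the diffusion model of chemical reactions, \emph{Physica} \textbf{7} (1940), 284--304.

\bibitem{LRS} Lee, S., Ramil, M. and Seo, I., Eyring--Kramers law for the underdamped Langevin process, arXiv:2503.12610.

\bibitem{L} Li, W.-X., Compactness criteria for the resolvent of the Fokker--Planck operator, arXiv:1510.01567.

\bibitem{MM} Mel'nikov, V. I. and Meshkov, S. V., Theory of activated rate processes: exact solution of the Kramers problem, \emph{J. Chem. Phys.} \textbf{85} (1986), 1018--1027.

\bibitem{M} Muckenhoupt, B., Hardy's inequality with weights, \emph{Studia Math.} \textbf{44} (1972), 31--38.

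\bibitem{P} Pinsky, R. G., Explicit and almost explicit spectral calculations for diffusion operators, \emph{J. Funct. Anal.} \textbf{256} (2009), 3279--3312; arXiv:0808.3044.

\bibitem{V} Villani, C., Hypocoercivity, \emph{Mem. Amer. Math. Soc.} \textbf{202} (2009), no. 950.

\bibitem{W} Wei, D., Diffusion and mixing in fluid flow via the resolvent estimate, \emph{Sci. China Math.} \textbf{64} (2021), 507--518; arXiv:1811.11904.

\end{thebibliography}
\end{document}
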